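\documentclass[preprint,amsmath,amssymb,aps,eqsecnum,nofootinbib]{revtex4}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}
\title{Vanishing Love of Black Holes with Scalar and Vector Fields:\\
From the Two-dimensional Ladder to a Classification of Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which four-dimensional theories of gravity, neutral massless scalars and Abelian vectors have black holes with no static tidal response. The scalar metric and the gauge couplings are arbitrary analytic functions. The fully coupled static perturbations of a spherical non-extremal black hole reduce to a multiplet of scalar fields in ${\rm AdS}_2$. The ladder operator built from the closed conformal Killing vector field of ${\rm AdS}_2$ has a single obstruction, the covariant derivative of the curvature of the target space of the stationary $\sigma$-model. We prove that the Love numbers of all these black holes vanish if and only if the target is locally symmetric, up to decoupled scalars. The absence of logarithmic running at one multipole, for weakly charged black holes only, already forces this conclusion. In every other theory the response runs at every multipole, and we give the leading coefficient in closed form. For electric dilaton black holes with coupling $\alpha$, the polar Love numbers always vanish, while the magnetic dipole response runs with an exact coefficient proportional to $\alpha^2(3-\alpha^2)$.
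\end{abstract}
\maketitle

\section{Introduction}

A body in a static tidal field acquires multipole moments, and its Love numbers measure their size. They enter the waveform of an inspiraling binary, so they probe both the body and the theory of gravity~\cite{Review,Cardoso}. Four-dimensional black holes in General Relativity are exceptional. The Love numbers vanish for Schwarzschild~\cite{BP,DN} and Kerr~\cite{Kerr} black holes. They also vanish for the coupled perturbations of Reissner-Nordstr\"om black holes~\cite{Cardoso,PC,RS} and, as shown very recently, of Kerr-Newman black holes~\cite{KN,KR}.

Several hidden symmetries explain these zeros. Hui {\it et al.}~\cite{Hui} found ladder operators relating neighboring multipoles, and Charalambous, Dubovsky and Ivanov~\cite{CDI} found a near-zone ${\rm SL}(2,\mathbb{R})$ symmetry. Katagiri, Kimura, Nakano and Omukai~\cite{KKNO} traced the ladder for all spins on Schwarzschild and Kerr backgrounds to a closed conformal Killing vector field of a two-dimensional anti-de Sitter spacetime (${\rm AdS}_2$). They raised the problem of extending this explanation to other theories. Another line of work starts from the $\sigma$-model that governs stationary fields. Its isometries were used for vacuum gravity in Refs.~\cite{Comb,PP} and for the Einstein-Maxwell theory in Ref.~\cite{KR}.

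Much less is known in the converse direction. Sharma, Ghosh and Sarkar~\cite{SGS} found the metrics on which a test scalar has a ladder. Sharma, Roy and Sarkar~\cite{SRS} argued that small deformations away from these metrics give the scalar a running Love number. Running has also been computed for parametrized potentials~\cite{KIC,GL} and for particular higher-derivative corrections~\cite{BFS,NW}. A test scalar, however, is a poor diagnostic of the theory. Its Love numbers vanish on supergravity and dilaton black holes alike~\cite{CGPW}, and we shall see that the fields of the theory itself behave differently. This leaves a basic question open: {\it which theories have black holes without Love?}

In this paper we answer the question for non-rotating, non-extremal black holes in two-derivative theories of gravity, neutral massless scalars and Abelian vectors. This class contains the bosonic sectors of ungauged supergravities. We extend the ${\rm AdS}_2$ reduction of Ref.~\cite{KKNO} to the complete coupled system, assuming no symmetry of the couplings. We then prove that the Love numbers vanish precisely in the theories whose stationary $\sigma$-model has a locally symmetric target, up to decoupled scalars. Such theories were tabulated by Breitenlohner, Maison and Gibbons~\cite{BMG}. That a symmetric target is sufficient generalizes the static results of Refs.~\cite{KKNO,RS,PP,KR}. That it is necessary is, to our knowledge, new.\footnote{It is classical that a space is locally symmetric if its Jacobi operator is parallel along {\it all} geodesics~\cite{Besse}. That fact does not suffice here. Black holes have no NUT charge and no independent scalar charges, so they supply only a family of geodesics of positive codimension.}

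Section~\ref{sec:setup} sets up the static response and states the result. Section~\ref{sec:ladder} constructs the ladder operator and its obstruction. Section~\ref{sec:suff} shows that the ladder removes the response, and Sec.~\ref{sec:nec} proves the converse. Dilaton black holes are treated in Sec.~\ref{sec:dilaton}, and Sec.~\ref{sec:summary} summarizes. The appendices contain the curvature calculation, the horizon boundary condition and an independent check.

\section{Static response of charged black holes}
\label{sec:setup}

In this section we define the theories, their black holes and the response coefficients.

\subsection{Theories and their stationary reduction}

We consider the Lagrangian
\begin{equation}
16\pi\mathcal{L}=R-2G_{ij}\,\partial_\mu\phi^i\partial^\mu\phi^j
-\mu_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\nu_{IJ}F^I_{\mu\nu}\,{*F}^{J\mu\nu},
\label{action}
\end{equation}
with $n_v$ vectors and $n_s$ scalars taking values in a connected manifold $\Sigma$. The matrices $G,\mu,\nu$ are real-analytic functions of $\phi$, and $G,\mu$ are positive definite.

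We use the following standard reduction~\cite{BMG}. For a stationary metric
\begin{equation}
ds^2=-e^{2U}(dt+\omega)^2+e^{-2U}\gamma_{ab}dx^adx^b,
\end{equation}
the field equations are equivalent to
\begin{equation}
R_{ab}[\gamma]=2\,\cG(\partial_a\Phi,\partial_b\Phi),\qquad \gamma^{ab}\nabla_a\partial_b\Phi=0 .
\label{sigma}
\end{equation}
Here $\Phi=(U,\chi,\phi,Z)$, where $\chi$ is the twist potential and $Z\in E:=\mathbb{R}^{2n_v}$ collects the electric and magnetic potentials. The target space $\cN$ has the metric
\begin{equation}
\cG=dU^2+\tfrac14e^{-4U}\big(d\chi+2\Omega(Z,dZ)\big)^2+G_{ij}d\phi^id\phi^j-e^{-2U}\ip{dZ}{dZ}.
\label{target}
\end{equation}
The form $\Omega$ is the constant symplectic form on $E$, and $\ip{V}{W}=V^T\cM(\phi)W$. The positive symplectic matrix $\cM$ is built from $\mu$ and $\nu$, and equals ${\rm diag}(\mu,\mu^{-1})$ for $\nu=0$. The relation $\Omega(V,W)=\ip{IV}{W}$ defines an orthogonal map $I$ with $I^2=-1$.

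Following the four terms of Eq.~\eqref{target}, we write a tangent vector as $v=v^0e_0+v^1e_1+X+V$, with $X\in T\Sigma$ and $V\in E$. Then $\cG(v,v)=(v^0)^2+(v^1)^2+G(X,X)-|V|^2$. The frame is given explicitly in Appendix~\ref{app:curv}.

The dependence of the gauge couplings on the scalars is described by
\begin{equation}
A_X:=\tfrac12\cM^{-1}\partial_X\cM,\qquad G\big(p(V,W),X\big):=\ip{A_XV}{W}.
\end{equation}
The map $A_X$ is symmetric and anticommutes with $I$. The connection $D_X=\partial_X+A_X$ preserves $\ip{\,}{}$ and $I$, and we extend it to $T\Sigma$ by the Levi-Civita connection. Because $\partial$ is flat, $D$ has curvature $-[A_X,A_Y]$ on $E$, and
\begin{equation}
S(X,Y):=(D_XA)_Y
\label{S}
\end{equation}
is symmetric in $X$ and $Y$. We shall also need the cubic expression
\begin{align}
C_X(V):={}&2\ip{A_XV}{V}V-4\ip{A_XV}{IV}IV-2|V|^2A_XV\nonumber\\
&+2A_{p(V,A_XV)}V-3A_{p(V,V)}A_XV+A_XA_{p(V,V)}V .
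\label{C}
\end{align}

Suppose that $\Sigma$ is locally a Riemannian product $\Sigma_1\times\Sigma_0$ and that $\cM$ does not depend on $\Sigma_0$. We then call the scalars of $\Sigma_0$ {\it spectators}, and locally $\cN=\cN_1\times\Sigma_0$.

\subsection{Black holes as geodesics}

By a black hole we mean a static, spherically symmetric, asymptotically flat solution with a regular non-degenerate horizon. We measure lengths in units of $c=2T_HS_{BH}$, where $T_H$ and $S_{BH}$ are the temperature and entropy. Then~\cite{BMG,FGK}
\begin{equation}
\gamma=dx^2+\Delta\,d\Omega_2^2,\qquad \Delta=x^2-1,\qquad \tau=\frac12\ln\frac{x-1}{x+1},
\end{equation}
and $\Phi(\tau)$ is a unit-speed geodesic of $\cN$. The horizon is at $\tau=-\infty$ and infinity is at $\tau=0$. A dot denotes $d/d\tau$.

The velocity is $u=ae_0+\dot\phi+q$, with $a=\dot U$ and $q=e^{-U}\dot Z$. It satisfies
\begin{equation}
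\dot a=|q|^2,\qquad D_\tau\dot\phi=-p(q,q),\qquad D_\tau q=aq-A_{\dot\phi}q .
\label{geo}
\end{equation}
At infinity $ca$ is the mass and $cq$ is the charge vector. At a regular horizon $a\to1$, $\phi\to\phi_h$, $\dot\phi\to0$ and $e^{-\tau}q\to q_h$.

In the variable $e^{2\tau}$, the equations for $U-\tau$ and $\phi$ have a regular singular point at the horizon, with zero exponents and sources proportional to $e^{2\tau}q_h\otimes q_h$. Each pair $(\phi_h,q_h)$ therefore determines one regular solution, analytic in $\phi_h$ and $e^\tau q_h$. For small $q_h$ it reaches $\tau=0$, and
\begin{equation}
a=1+O(q_h^2),\qquad \dot\phi=O(q_h^2),\qquad q=e^\tau q_h+O(q_h^3).
\label{weak}
\end{equation}

\subsection{Linear perturbations}

We split a stationary perturbation as $\delta\Phi=\psi u+\xi$ with $\cG(u,\xi)=0$. A spatial diffeomorphism shifts $\delta\Phi$ along $u$, so $\xi$ is gauge invariant.

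Since $u$ is parallel, $\xi$ drops out of the linearization of the first equation in \eqref{sigma}. In the linearization of the second, every term containing $\delta\gamma$ is proportional to $u$, because $\nabla_a\partial_b\Phi=u\nabla_a\nabla_b\tau$. The perturbations thus form two independent sectors.

The pair $(\delta\gamma,\psi)$ solves the linearization of $R_{ab}=2\partial_a\tau\partial_b\tau$ and $\nabla^2\tau=0$. These are the static vacuum equations around the Schwarzschild solution. For $\ell\ge2$, in the Regge-Wheeler gauge, $\psi$ obeys the associated Legendre equation of order two in $x$ and has no static response~\cite{BP,DN}. For $\ell=1$ this sector is pure gauge. It is the same in every theory.

The transverse field obeys the Jacobi equation
\begin{equation}
\gamma^{ab}\nabla_a\nabla_b\xi+\Delta^{-2}J\xi=0,\qquad J\xi:=R(\xi,u)u,
\label{jacobi}
\end{equation}
where from now on $R$ is the curvature of $\cN$. We use the frame that is parallel along the geodesic and coincides with $(e_0,e_1,T\Sigma,E)$ at the horizon. It exists because the connection coefficients decay like $e^\tau$. By Eqs.~\eqref{RB} and \eqref{R2}, the horizon value of $J$ is
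\begin{equation}
J_h=-s^2,\qquad s=0\ \text{on}\ T\Sigma,\quad s=1\ \text{on}\ E,\quad s=2\ \text{on}\ e_1 .
\label{Jh}
\end{equation}
Regularity at the horizon is equivalent to boundedness of $\xi$ (Appendix~\ref{app:horizon}).

\subsection{Love numbers and their running}

Let $\xi=\xi_\ell(x)Y_{\ell m}$ with $\ell\ge1$. Infinity is a regular singular point with exponents $\ell$ and $-\ell-1$. A solution with tidal amplitude $\cE$ has the form
\begin{equation}
\xi_\ell=x^\ell\big[\cE+O(1/x)\big]+x^{-\ell-1}\ln x\,\big[\beta_\ell\cE+O(1/x)\big],
\label{beta}
\end{equation}
where the brackets are power series in $1/x$. The matrix $\beta_\ell$ is the running of the Love numbers~\cite{KS,KIC}. It does not depend on the inner boundary condition. No change of frame or radial coordinate that is analytic in $1/x$ can remove it.

The finite response is separated from the tide by continuation in $\ell$~\cite{KS,RS}. For generic $\ell$ one writes the bounded solution as
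\begin{equation}
\xi_\ell=x^\ell\big[1+O(1/x)\big]\cE+x^{-\ell-1}\big[1+O(1/x)\big]k_\ell\,\cE,
\end{equation}
and then lets $\ell$ tend to an integer. We say that there is {\it no static response} if both $\beta_\ell$ and the Love matrix $k_\ell$ vanish. As usual, no Love number is assigned to the $s=2$ channel at $\ell=1$, which describes a rigid rotation and a change of spin.

\subsection{Main result}

\noindent{\bf Theorem.} {\it For a theory of the form \eqref{action}, the following are equivalent.
\begin{itemize}
\item[(a)] Up to spectators, the target $\cN$ is locally symmetric.
\item[(b)] For every black hole, the ladder operators \eqref{D} map solutions of Eq.~\eqref{jacobi} to solutions with neighboring $\ell$.
\item[(c)] Every black hole has no static response at every $\ell\ge1$.
\item[(d)] There is one $\ell\ge1$ such that $\beta_\ell=0$ for all black holes with $\phi_h$ in some nonempty open set and with sufficiently small electric and magnetic charges.
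\item[(e)] The tensors $S$ and $C$ of Eqs.~\eqref{S} and \eqref{C} vanish identically.
\end{itemize}}

The implication (c)$\Rightarrow$(d) is immediate. The next three sections prove (a)$\Rightarrow$(b), (b)$\Rightarrow$(c), and (d)$\Rightarrow$(e)$\Rightarrow$(a).

\section{Ladder structure of the coupled perturbations}
\label{sec:ladder}

\subsection{Reduction to ${\rm AdS}_2$}

The metric $-\Delta dt^2+dx^2/\Delta$ is that of ${\rm AdS}_2$, and its d'Alembertian on static fields is $\partial_x\Delta\partial_x$. Equation~\eqref{jacobi} therefore becomes
\begin{equation}
\left[\Box_{{\rm AdS}_2}-\ell(\ell+1)+\frac{J(\tau)}{\Delta}\right]\xi_\ell=0 .
\label{ads}
\end{equation}
This is the reduced geometry of Ref.~\cite{KKNO}, with $x=2z-1$. The theory and the charges enter only through the matrix $J$. Since $\partial_\tau=\Delta\partial_x$, Eq.~\eqref{ads} is equivalent to
\begin{equation}
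\cH_\ell\xi_\ell=0,\qquad \cH_\ell:=-\partial_\tau^2+\ell(\ell+1)\Delta-J .
\end{equation}

\subsection{Ladder operator and its obstruction}

The vector field $\zeta=\Delta\partial_x$ is a closed conformal Killing vector field of ${\rm AdS}_2$ with divergence $2x$. We take the scalar ladder operator of Refs.~\cite{KKNO,CHK} and replace its Lie derivative by the covariant derivative of the target:
\begin{equation}
\cD_k:=\nabla_\zeta-\frac k2\,{\rm div}\,\zeta=\partial_\tau-kx .
\label{D}
\end{equation}
Using $\dot x=\Delta$, we find
\begin{equation}
\cH_\ell=-\cD_{-\ell}\cD_\ell-\ell^2-J,\qquad \cH_{\ell-1}=-\cD_\ell\cD_{-\ell}-\ell^2-J .
\label{factor}
\end{equation}
Because $[\cD_k,J]=\dot J$ and $u$ is parallel, it follows that
\begin{equation}
\cH_{\ell-1}\cD_\ell-\cD_\ell\cH_\ell=\cH_\ell\cD_{-\ell}-\cD_{-\ell}\cH_{\ell-1}=\dot J=(\nabla_uR)(\,\cdot\,,u)u .
\label{obstruction}
\end{equation}
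The solutions span the transverse space at each point. Hence $\cD_\ell$ lowers and $\cD_{-\ell}$ raises the multipole if and only if $\dot J=0$.

Now assume (a). By Eq.~\eqref{geo}, the velocity of the spectators is parallel. It vanishes at the horizon, so it vanishes everywhere. The geodesic lies in $\cN_1$, where $\nabla R=0$, and thus $\dot J=0$. This proves (b).

\section{No static response from the ladder}
\label{sec:suff}

In this section we assume (b). Then $J$ equals its horizon value \eqref{Jh} everywhere, however large the charges are. The system decouples into $n_s$ fields with $s=0$, $2n_v$ fields with $s=1$, and one field with $s=2$. The field $\psi$ is a second field with $s=2$. We can now follow the strategy of Refs.~\cite{Hui,KKNO} in each channel.

\subsection{Lowest multipole}

For $\ell=s$, Eq.~\eqref{factor} gives $\cH_s=-\cD_{-s}\cD_s$. Since $\cD_{-s}=\Delta^{-s/2}\partial_\tau\Delta^{s/2}$, the quantity $\Delta^{s/2}\cD_s\xi_s$ is conserved in the radial direction. For the bounded solution it vanishes at the horizon. Hence $\cD_s\xi_s=0$ and $\xi_s\propto\Delta^{s/2}$.

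\subsection{General multipoles}

For a polynomial $f$ we have $\cD_{-k}(\Delta^{s/2}f)=\Delta^{s/2}[\Delta f'+(s+k)xf]$. Therefore
\begin{equation}
\xi_\ell=\cD_{-\ell}\cdots\cD_{-s-1}\Delta^{s/2}
\end{equation}
is $\Delta^{s/2}$ times a polynomial of degree $\ell-s$ and definite parity. It is the bounded solution. Its expansion at infinity contains only the powers $x^{\ell-2n}$, with no logarithm and no term $x^{-\ell-1}$. (Since $\cH_\ell$ is even in $\tau$, there is no logarithm for $\ell<s$ either.)

Continuation in $\ell$ gives the same answer. The bounded solution is the Legendre function $P_\ell^{-s}(x)$, for which
\begin{equation}
k_\ell=\frac{\Gamma(-\ell-\frac12)\,\Gamma(\ell+s+1)}{2^{2\ell+1}\,\Gamma(\ell+\frac12)\,\Gamma(s-\ell)} .
\end{equation}
This vanishes at every integer $\ell\ge s$. Thus the whole Love matrix vanishes, including the entries that mix different fields. This proves (c).

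\section{Symmetric target from the absence of running}
\label{sec:nec}

We now prove the converse. We first express the running as a residue, then evaluate it for weak charges, and finally recover the geometry of $\cN$.

\subsection{Running as a residue}

Write $J=J_0+\delta J(\tau)$ with $J_0$ constant and $\cG$-symmetric. For $\delta J=0$ the equation is even in $\tau$. It therefore has a solution $\eta=x^\ell(\cE'+\cdots)$ without logarithms.

Write the exact solution \eqref{beta} as $\xi=\xi^{(0)}+\xi^{(1)}\ln x$, where $\xi^{(0)}$ and $\xi^{(1)}$ are Laurent series in $\tau$. The Wronskian $w=\cG(\eta,\dot\xi)-\cG(\dot\eta,\xi)$ satisfies $\dot w=-\cG(\eta,\delta J\,\xi)$. It has the form $w^{(0)}+w^{(1)}\ln x$, with $w^{(1)}(0)=-(2\ell+1)\cG(\cE',\beta_\ell\cE)$.

The part of $\dot w$ without a logarithm is $\dot w^{(0)}+w^{(1)}\Delta/x$. The first term has no residue, and $\Delta/x=-1/\tau+O(\tau)$. We obtain the exact formula
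\begin{equation}
(2\ell+1)\,\cG(\cE',\beta_\ell\cE)=-\Res_{\tau=0}\,\cG\big(\eta,\delta J\,\xi^{(0)}\big).
\label{residue}
\end{equation}
For $\ell=1$ and $J_0=J(0)$ it gives, at any charge,
\begin{equation}
\beta_1=-\tfrac13\dot J(0)=-\tfrac13(\nabla_uR)(\,\cdot\,,u)u\,\big|_{\tau=0}.
\label{dipole}
\end{equation}
The dipole running is thus the obstruction \eqref{obstruction} to the ladder, evaluated at infinity.

For weak charges we take $J_0=J_h$. To leading order in $\delta J$, the series $\xi^{(0)}$ may be replaced by the unperturbed solution. In the channels $s=0,1$ these solutions are
\begin{equation}
\eta_0=\frac{P_\ell(x)}{\lambda_\ell},\qquad \eta_1=\frac{\Delta^{1/2}P_\ell'(x)}{\ell\lambda_\ell},\qquad \lambda_\ell=\frac{(2\ell)!}{2^\ell(\ell!)^2}.
\end{equation}
We need three residues:
\begin{equation}
\Res\eta_0^2e^{2\tau}=\frac{\ell(\ell+1)}{\lambda_\ell^2},\quad
\Res\eta_0\eta_1e^{3\tau}=\frac{3\ell(\ell+1)^2}{4\lambda_\ell^2},\quad
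\Res\eta_1^2e^{4\tau}=\frac{\ell(\ell+1)^3}{2\lambda_\ell^2}.
\label{three}
\end{equation}
To derive them, use $e^{2\tau}=(x-1)/(x+1)$ and $d\tau=dx/\Delta$. Up to normalization, the integrands become $dx/(x+1)^2$ times the polynomials $P_\ell^2$, $(x-1)P_\ell P_\ell'$ and $(x-1)^2P_\ell'^2$. The residue at infinity is minus the derivative of the polynomial at $x=-1$. There $P_\ell^2=1$, $P_\ell'/P_\ell=-L/2$ and $P_\ell''/P_\ell=L(L-2)/8$, with $L=\ell(\ell+1)$.

\subsection{Conditions on the couplings}

Let $j(\xi,\eta):=\cG(\eta,\dot J\xi)$. Appendix~\ref{app:curv} computes this form in the frame $(e_0,e_1,T\Sigma,E)$. In any theory,
\begin{equation}
j=O(q^2),\qquad j(X,Y)=2\ip{S(X,Y)q}{q}+O(q^4).
\label{j2}
\end{equation}
If $S$ vanishes identically, the components of $j$ along $e_0$ and $e_1$ vanish, and the others are exactly
\begin{gather}
j(W,X)=-\ip{C_X(q)}{W},\qquad j(W,W)=\frac{d}{d\epsilon}\ip{C_{\dot\phi}(q+\epsilon W)}{W}\Big|_{\epsilon=0},\nonumber\\
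j(X,Y)=\nabla_{\dot\phi}R^\Sigma(X,\dot\phi,\dot\phi,Y).
\label{j3}
\end{gather}
By Eq.~\eqref{weak}, these are of order $q^3$, $q^4$ and $q^6$, respectively. The parallel frame differs from this frame by $1+O(q)$, so the leading terms of $j$ are the same in both.

Integrating Eq.~\eqref{j2} from the horizon gives $\delta J=O(q_h^2)$, with scalar block $e^{2\tau}\ip{S(X,Y)q_h}{q_h}$. Equations~\eqref{residue} and \eqref{three} yield
\begin{equation}
\cG(Y,\beta_\ell X)=-\frac{\ell(\ell+1)}{(2\ell+1)\lambda_\ell^2}\,\ip{S(X,Y)q_h}{q_h}+O(q_h^4),
\label{betaS}
\end{equation}
where the tensors are evaluated at $\phi_h$. The prefactor is nonzero for every $\ell\ge1$, and $S(X,Y)$ is a symmetric map. Condition (d) therefore forces $S=0$ on an open set. By analyticity, $S=0$ on all of $\Sigma$.

Equation~\eqref{j3} now applies. It gives $\delta J=O(q_h^3)$, with mixed block $-\frac13e^{3\tau}\ip{C_X(q_h)}{W}$. Hence
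\begin{equation}
\cG(X,\beta_\ell W)=\frac{\ell(\ell+1)^2}{4(2\ell+1)\lambda_\ell^2}\,\ip{C_X(q_h)}{W}+O(q_h^5).
\label{betaC}
\end{equation}
This prefactor is also nonzero, so (d) forces $C=0$. This proves (e). Only scalar and electromagnetic tides have been used, and these are dynamical for $\ell=1$ as well.

\subsection{From the conditions to local symmetry}

Assume (e). We go through the components of $\nabla R$ according to the number of their arguments that lie in $E$. This number is zero, two or four. We use the notation of Appendix~\ref{app:curv}.

{\it No argument in $E$.} These components are those of $\nabla R^\Sigma$. Since $A$ is parallel, so is the distribution $\{X:A_X=0\}$. The local de Rham decomposition gives $\Sigma=\Sigma_1\times\Sigma_0$, where $\Sigma_0$ consists of spectators and $X\mapsto A_X$ is injective on $\Sigma_1$. We discard $\Sigma_0$. The Ricci identity for the parallel tensor $A$ reads
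\begin{equation}
A_{R^\Sigma(X,Y)X'}=-\big[[A_X,A_Y],A_{X'}\big].
\end{equation}
The right-hand side is parallel, so $\nabla R^{\Sigma_1}=0$.

{\it Two arguments in $E$.} These components vanish by Eq.~\eqref{dR2}, because $S=0$.

{\it Four arguments in $E$.} Call the remaining argument $b$. Since $C=0$, Eq.~\eqref{dR4} gives $\nabla_VR(W,V,V,b)=0$ for every $b$. By the lemma of Appendix~\ref{app:four}, it remains to show that $\nabla_bR$ vanishes on $E$. This holds for $b=e_0$. It also holds for $b\in T\Sigma$, because the expression \eqref{R4} is built from $D$-parallel tensors. All components containing $e_0$ or a vector of $T\Sigma$ therefore vanish.

The last case is $\nabla_{e_1}R=-K\cdot R$. Black holes do not probe it directly, because their velocity has no component along $e_1$. The commutator \eqref{KG} supplies the missing information:
\begin{equation}
\Gamma_V\cdot(K\cdot R)=K\cdot\nabla_VR+\nabla_{IV}R .
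\end{equation}
Evaluate this on $(V_1,V_2,V_3,X)$. The right-hand side vanishes by the previous paragraph, since $K$ preserves $E$ and $KX=0$. The tensor $K\cdot R$ can be nonzero only on four vectors of $E$, so on the left only the action of $\Gamma_V$ on $X$ contributes. We obtain
\begin{equation}
(K\cdot R)(V_1,V_2,V_3,A_XV)=0 .
\end{equation}
Thus $K\cdot R$ vanishes if one argument lies in the span of the images of the $A_X$.

The orthogonal complement of this span is the common kernel of the $A_X$, which is invariant under $I$. If an argument lies there, the terms of Eq.~\eqref{R4} that contain $A$ drop out. The remaining terms are invariant under $K$. Hence $K\cdot R=0$, and the lemma applies to $b=e_1$ too.

We conclude that $\nabla R=0$ on $\cN_1$. This proves (a) and completes the proof of the theorem.

In a theory that violates (e), each $\beta_\ell$ is a nonzero analytic function of $(\phi_h,q_h)$. Outside a set of measure zero, a weakly charged black hole then has a running response at all multipoles at once.

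\section{Example: dilaton black holes}
\label{sec:dilaton}

Consider one scalar and one vector, with $16\pi\mathcal{L}=R-2(\partial\phi)^2-\mu(\phi)F^2$. Then $S=\frac12(\ln\mu)''\,{\rm diag}(1,-1)$, so $S=0$ requires $\mu\propto e^{-2\alpha\phi}$. In that case $A={\rm diag}(-\alpha,\alpha)$ on the electric and magnetic potentials. Using $A^2=\alpha^2$ and $|V|^2AV=\ip{AV}{V}V+\ip{AV}{IV}IV$, we reduce Eq.~\eqref{C} to
\begin{equation}
C(V)=2(\alpha^2-3)\ip{AV}{IV}\,IV .
\end{equation}
Among all functions $\mu$, only the Einstein-Maxwell coupling $\alpha=0$ and the Kaluza-Klein coupling $\alpha^2=3$ give no response. These are the values for which the target is known to be symmetric~\cite{GGK}.

For the electric black holes of Refs.~\cite{GM,GHS} we can say more. Here $Aq=-\alpha q$, so $C(q)=0$, and Eq.~\eqref{geo} gives $\dot\phi=\alpha(a-1)$. By Eq.~\eqref{j3}, the only nonzero component of $\dot J$ acts on the magnetic direction $Iq$:
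\begin{equation}
\dot J\,Iq=4\alpha^2(3-\alpha^2)(a-1)|q|^2\,Iq .
\label{dilJ}
\end{equation}

\subsection{Polar perturbations}

The subspace spanned by $e_0$, $\partial_\phi$ and $q$ is parallel along the geodesic, and $\dot J$ vanishes on it. Section~\ref{sec:suff} applies to this subspace unchanged. The polar Love matrix, which couples gravity, the electric field and the dilaton, vanishes for every $\alpha$, every non-extremal charge and every $\ell$.

\subsection{Axial perturbations}

In the usual parameters $r_\pm$ we have $c=(r_+-r_-)/2$, $M-c=r_-/(1+\alpha^2)$ and $Q^2=r_+r_-/(1+\alpha^2)$. Equations~\eqref{dipole} and \eqref{dilJ} give the exact running of the magnetic dipole response:
\begin{equation}
c^3\beta_1=-\frac43\,\frac{\alpha^2(3-\alpha^2)}{(1+\alpha^2)^2}\,r_+r_-^2 .
\label{dil1}
\end{equation}
It is nonzero for every charged black hole with $\alpha^2\neq0,3$. Appendix~\ref{app:check} recovers it directly in four dimensions.

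For general $\ell$, Eq.~\eqref{dilJ} gives $\delta J=\frac12\alpha^2(3-\alpha^2)|q_h|^4e^{4\tau}$ at leading order. The third residue in Eq.~\eqref{three} then gives the magnetic entry
\begin{equation}
\beta_\ell=-\alpha^2(3-\alpha^2)\,\frac{\ell(\ell+1)^3}{4(2\ell+1)\lambda_\ell^2}\,\frac{Q^4}{M^4}+O\!\left(\frac{Q^6}{M^6}\right).
\end{equation}

The string value $\alpha=1$ is instructive. The dilaton theory has a running response. Adding the axion makes the target symmetric~\cite{BMG}, so the same black hole then has no response. The metric alone does not decide whether the Love numbers vanish.

\section{Summary and discussion}
\label{sec:summary}

We have classified the theories \eqref{action} whose static non-extremal black holes have no tidal response. The ${\rm AdS}_2$ reduction holds in all of them, but the ladder survives only when the target of the stationary $\sigma$-model is locally symmetric up to spectators. In that case all Love numbers vanish. This covers the Reissner-Nordstr\"om and Brans-Dicke cases raised in Ref.~\cite{KKNO}, as well as Kaluza-Klein theory and the STU and $N=8$ supergravities. In every other theory the response runs, with the leading coefficients \eqref{betaS} and \eqref{betaC}. In particular, it runs whenever $\Sigma$ is not locally symmetric after the spectators are removed.

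We comment on the relation to earlier explanations. The discrete symmetry in the spurion argument of Ref.~\cite{PP} is the geodesic reflection of the hyperbolic plane, the target of vacuum gravity. Local symmetry means that such a reflection is a local isometry at every point. Our theorem shows that, within the class \eqref{action}, no other mechanism can remove the response of all black holes. It also shows the limits of criteria based on a test scalar~\cite{SGS,SRS}. A test scalar is a spectator, so it has a ladder on every black hole considered here, including those whose own fields run.

The theorem concerns theories rather than single solutions. The Schwarzschild solution, for example, has no linear response in any of them. We have not treated extremal horizons, scalar potentials or nonlinear tides. Finally, a theory whose rotating and static black holes all lack Love must satisfy (a), but we have not shown that (a) suffices in the presence of rotation. That is known for Kerr~\cite{Kerr} and Kerr-Newman~\cite{KN,KR} black holes, and the general case is a natural next step.

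\appendix

\section{Curvature of the target space}
\label{app:curv}

We use $R(v,v')=[\nabla_v,\nabla_{v'}]-\nabla_{[v,v']}$ and $R(v_1,v_2,v_3,v_4)=\cG(R(v_1,v_2)v_3,v_4)$.

\subsection{Connection and curvature}

Set $e_0=\partial_U$ and $e_1=2e^{2U}\partial_\chi$. Identify $V(\phi)\in E$ with the vector field $e^U(V\cdot\partial_Z-2\Omega(Z,V)\partial_\chi)$. Apart from those on $\Sigma$, the nonzero brackets are
\begin{equation}
[e_0,e_1]=2e_1,\quad [e_0,V]=V,\quad [X,V]=D_XV-A_XV,\quad [V,W]=-2\ip{IV}{W}e_1 .
\end{equation}
Let $b,b'$ denote vectors in $B:={\rm span}(e_0,e_1)\oplus T\Sigma$, with parts $X,X'$ in $T\Sigma$. Define maps $T_b$ on $E$, a vector $t(V,W)\in B$ and a map $K$ by
\begin{gather}
T_{e_0}=-1,\qquad T_{e_1}=-I,\qquad T_X=A_X,\nonumber\\
t(V,W)=-\ip{V}{W}e_0-\ip{IV}{W}e_1+p(V,W),\\
Ke_0=2e_1,\qquad Ke_1=-2e_0,\qquad KX=0,\qquad KV=IV.\nonumber
\end{gather}
Then $\cG(t(V,W),b)=\ip{T_bV}{W}$.

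Extend $D$ so that $e_0$ and $e_1$ are parallel, and so that it annihilates the frame fields in directions outside $T\Sigma$. The Levi-Civita connection is $\nabla=D+\Gamma$, with
\begin{equation}
\Gamma_{e_0}=\Gamma_X=0,\qquad \Gamma_{e_1}=-K,\qquad \Gamma_Vb=T_bV,\qquad \Gamma_VW=t(V,W).
\end{equation}
Indeed, these maps are $\cG$-skew, and the brackets above show that the torsion vanishes. Equation~\eqref{geo} is $\nabla_uu=0$. From $T_{Kb}=IT_b+T_bI$ we obtain
\begin{equation}
[K,\Gamma_V]=-\Gamma_{IV}.
\label{KG}
\end{equation}

On $B$ the curvature is that of the product of $\Sigma$ with a hyperbolic plane:
\begin{equation}
R(e_0,e_1)=2K,\qquad R(e_0,X)=R(e_1,X)=0,\qquad R(X,Y)|_B=R^\Sigma(X,Y).
\label{RB}
\end{equation}
With $\dagger$ the adjoint for $\ip{\,}{}$, the other curvature operators are
\begin{equation}
R(b,V)=\Gamma_{T_b^\dagger V}+(D_X\Gamma)_V,\qquad R(V,W)=[\Gamma_V,\Gamma_W]-2\ip{IV}{W}K .
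\end{equation}
Writing $t_{ij}=t(V_i,V_j)$, we therefore have
\begin{align}
R(b,V,W,b')&=\ip{[T_{b'}T_b^\dagger+S(X,X')]V}{W},\label{R2}\\
R(V_1,V_2,V_3,V_4)&=\cG(t_{13},t_{24})-\cG(t_{23},t_{14})+2\ip{IV_1}{V_2}\ip{IV_3}{V_4}.\label{R4}
\end{align}
Components with an odd number of arguments in $E$ vanish, both for $R$ and for $\nabla R$.

For a linear map $\Lambda$, let $\Lambda\cdot R=-\sum R(\ldots,\Lambda\,\cdot\,,\ldots)$, summed over the slots. The frame components of $R$ depend only on $\phi$. Hence
\begin{equation}
\nabla_{e_0}R=0,\qquad \nabla_{e_1}R=-K\cdot R,\qquad \nabla_XR=D_XR,\qquad \nabla_VR=\Gamma_V\cdot R .
\end{equation}
On $B$, the tensor $\nabla R$ reduces to $\nabla R^\Sigma$.

\subsection{Two arguments in $E$}

The first term of Eq.~\eqref{R2} is invariant under $K$. This follows from $T_{Kb'}T_b^\dagger+T_{b'}T_{Kb}^\dagger=[I,T_{b'}T_b^\dagger]$. Therefore
\begin{align}
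\nabla_{e_1}R(b,V,W,b')&=2\ip{S(X,X')IV}{W},\nonumber\\
\nabla_YR(b,V,W,b')&=\ip{[S(Y,X')T_b^\dagger+T_{b'}S(Y,X)+(D_YS)(X,X')]V}{W}.
\label{dR2}
\end{align}
The two Bianchi identities express every component of $\nabla R$ with two arguments in $E$ through these. Such a component vanishes if $S\equiv0$. It also vanishes whenever two of its three other arguments lie in ${\rm span}(e_0,e_1)$.

Now insert $u=ae_0+\dot\phi+q$ into $j(\xi,\eta)=\nabla_uR(\xi,u,u,\eta)$ and use Eq.~\eqref{weak}. The last remark shows that $j=O(q^2)$ and $j(X,e_1)=O(q^4)$. At order $q^2$,
\begin{equation}
j(X,Y)=\nabla_qR(X,e_0,q,Y)+\nabla_qR(Y,e_0,q,X).
\end{equation}
By the second Bianchi identity, the first term equals $-\nabla_XR(e_0,q,q,Y)=\ip{S(X,Y)q}{q}$. The second term is the same. This proves Eq.~\eqref{j2}.

\subsection{Four arguments in $E$}
\label{app:four}

Assume $S\equiv0$. Put
\begin{equation}
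N=|V|^2+A_{p(V,V)},\qquad W'=\ip{V}{W}V-\ip{IV}{W}IV+A_{p(V,W)}V .
\end{equation}
Equations~\eqref{R2} and \eqref{R4} and the first Bianchi identity give the four terms of $-\nabla_VR(W,V,V,b)$:
\begin{align}
R(\Gamma_VW,V,V,b)&=\ip{W'}{T_b^\dagger V},\nonumber\\
R(W,\Gamma_VV,V,b)&=-\ip{NW}{T_b^\dagger V},\nonumber\\
R(W,V,\Gamma_VV,b)&=\ip{NV}{T_b^\dagger W}-\ip{NW}{T_b^\dagger V},\nonumber\\
R(W,V,V,\Gamma_Vb)&=\ip{W'-NW}{T_bV}-2\ip{IV}{W}\ip{IV}{T_bV}.
\end{align}
For $b=e_0$ their sum vanishes, because $\ip{W'}{V}=\ip{NV}{W}$. For $b=e_1$ it vanishes because $IA_{p(V,V)}$ is symmetric. For $b=X$ it equals $\ip{C_X(V)}{W}$. Thus
\begin{equation}
\nabla_VR(W,V,V,b)=-\ip{C_X(V)}{W}.
\label{dR4}
\end{equation}

Fix $b$ such that $\nabla_bR$ vanishes on $E$, and set $f_{1234}=\nabla_{V_1}R(V_2,V_3,V_4,b)$. Then $f$ is antisymmetric in its second and third slots. Its cyclic sum over the last three slots vanishes. By the second Bianchi identity, it is symmetric in the first and fourth slots.

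\medskip
\noindent{\bf Lemma.} {\it If also $f(V,W,V,V)=0$ for all $V,W$, then $f=0$.}
\medskip

To prove this, polarize in $V$ to get $f_{1234}+f_{1243}+f_{3214}=0$. Subtracting the same relation with $2\leftrightarrow3$ gives
\begin{equation}
2f_{1234}+(f_{1243}-f_{1342})+(f_{4213}-f_{4312})=0 .
\end{equation}
By the cyclic identity, each bracket equals $f_{1234}$. Hence $f=0$.

Finally we derive Eq.~\eqref{j3}. The components $j(b,b')$ and $j(W,b)$ follow from the value of $\nabla R$ on $B$ and from Eq.~\eqref{dR4}. For $j(W,W)$, take $b=ae_0+\dot\phi$, for which $\nabla_bR$ vanishes on $E$. Then $j(W,W)=-2f(q,W,q,W)$. The derivative of $f(V,W,V,V)$ at $V=q$ in the direction $W$ is $2f(q,W,q,W)$, so Eq.~\eqref{dR4} gives the stated result.

\section{Regularity at the horizon}
\label{app:horizon}

Let $\varrho=e^\tau$. A smooth stationary scalar near the bifurcation sphere is a smooth function of $\varrho^2$ and the angles. It is $O(\varrho^2)$ if it vanishes on that sphere.

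Consider a smooth stationary perturbation with $\ell\ge1$. The Killing vector $\partial_t$ vanishes on the bifurcation sphere. So do $\delta g_{tt}$, the contractions of the perturbed field strengths with $\partial_t$, and the perturbed twist form. The angular components of the last two are the angular gradients of $\delta Z$ and of $\hat\chi:=\delta\chi+2\Omega(Z,\delta Z)$. Hence $\delta g_{tt}$, $\delta Z$ and $\hat\chi$ are $O(\varrho^2)$. The frame components $\delta U$, $\frac12e^{-2U}\hat\chi$, $\delta\phi$ and $e^{-U}\delta Z$ are then bounded, and so is $\xi$.

Conversely, the bounded solutions of Eq.~\eqref{ads} have exponents $0$, $1$ and $2$ in $\varrho$ on $T\Sigma$, $E$ and $e_1$. A logarithm could come only from a term of order $\varrho$ in $J$, or from a term of order $\varrho^2$ coupling $T\Sigma$ to $e_1$. Both are absent, since $j=O(q^2)$ and $j(X,e_1)=O(q^4)$. Even powers of $\varrho$ in $J$ preserve the splitting $B\oplus E$, and odd powers exchange its two parts. Together with $\cG(u,\xi)=0$, this shows that $\delta\phi$, $\delta U/\varrho^2$, $\delta Z/\varrho^2$ and $\hat\chi/\varrho^4$ are analytic in $\varrho^2$. With $\delta\gamma=0$, the four-dimensional perturbation is then built from smooth functions, angular forms, and the forms $d(\varrho^2)$, $\varrho^2dt$ and $d(\varrho^2)\wedge dt$. All of these are smooth in Kruskal coordinates.

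For $q_h=0$ the bounded solutions realize every tide $\cE$. By continuity they also do so for small $q_h$.

The sector $(\delta\gamma,\psi)$ has the Schwarzschild boundary condition. Indeed, $U-\tau$ is analytic in $\varrho^2$. After a constant rescaling of $t$, each of the metrics $-e^{2U}dt^2+e^{-2U}\gamma$ and $-e^{2\tau}dt^2+e^{-2\tau}\gamma$ is a combination of the other and of the square of its Killing one-form. The coefficients are smooth functions of the squared norm of the Killing vector. One metric is therefore smooth exactly when the other is.

\section{Four-dimensional check for dilaton black holes}
\label{app:check}

The electric solution of Refs.~\cite{GM,GHS} is $ds^2=-Fdt^2+dr^2/F+\mathcal{R}^2d\Omega_2^2$, with
\begin{equation}
F=\Big(1-\frac{r_+}{r}\Big)\Big(1-\frac{r_-}{r}\Big)^{\frac{1-\alpha^2}{1+\alpha^2}},\qquad
\frac{\mathcal{R}^2}{r^2}=e^{2\alpha\phi}=\Big(1-\frac{r_-}{r}\Big)^{\frac{2\alpha^2}{1+\alpha^2}} .
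\end{equation}
Take an axial dipole perturbation in which the $\varphi$ component of the gauge potential is $y(r)\sin^2\theta$. The $t\varphi$ Einstein equation can be integrated once. Its integration constant is an added spin, which affects $y$ only at order $r^{-2}$, and we drop it. The Maxwell equation becomes
\begin{equation}
\big(e^{-2\alpha\phi}Fy'\big)'=\left(\frac{2e^{-2\alpha\phi}}{\mathcal{R}^2}+\frac{4Q^2}{\mathcal{R}^4}\right)y .
\end{equation}
With $\kappa=(1-3\alpha^2)/(1+\alpha^2)$, this reads
\begin{equation}
(r-r_+)(r-r_-)y''+\Big[r_++\kappa r_--(\kappa+1)\frac{r_+r_-}{r}\Big]y'-\Big[2+(\kappa+3)\frac{r_+r_-}{r^2}\Big]y=0 .
\end{equation}
Insert $y=r^2+y_1r+y_2+y_3r^{-1}\ln r+\cdots$. The terms of order $r$ give $y_1=(\kappa-1)r_-$. Those of order $r^{-1}$ give $y_3=-\frac23(\kappa+2)r_+r_-y_1$.

The magnetic scalar potential is proportional to $y'$ at leading order, so
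\begin{equation}
c^3\beta_1=-\frac{y_3}{2}=\frac13(\kappa-1)(\kappa+2)\,r_+r_-^2 .
\end{equation}
This agrees with Eq.~\eqref{dil1}.

\end{document}
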